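# Cutting planes and the static min-plus Nullstellensatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static tropical proof system MP-NSR simulates treelike Cutting Planes refutations of unary size $s$ in size $s^{O(\log s)}$, and that size $s^{\Omega(\log s/\log\log s)}$ is necessary for some formulas in CNF. This settles a question of Hirsch and Sluch. The lower bound also shows that treelike Res(LP) does not polynomially simulate treelike Res(CP), which answers a second question of theirs.

## 1. Introduction

Let $\mathbb Q_\infty$ be the *min-plus semiring*, that is, the set $\mathbb Q\cup\{+\infty\}$ with the operations $a\oplus b:=\min(a,b)$ and $a\odot b:=a+b$. A polynomial over $\mathbb Q_\infty$ is a minimum of finitely many affine functions with nonnegative integer slopes. An inequality $p\le q$ between two such polynomials is *contradictory* if $q$ has a finite constant term and every monomial of $p$ occurs in $q$ with a strictly smaller coefficient. In that case $q<p$ at every real point.

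The min-plus Nullstellensatz of Grigoriev and Podolskii [GP] certifies the unsolvability of a system by a contradictory algebraic combination of its inequalities. Alekseev, Grigoriev and Hirsch [AGH] added Boolean axioms and obtained a static propositional proof system, MP-NSR. They showed that it polynomially simulates resolution, has short proofs of the pigeonhole principle, and is equivalent to the treelike version of the dynamic system MP-PCR.

Hirsch and Sluch [HS1] proved that, on CNFs, MP-NSR is polynomially simulated by Cutting Planes with unary coefficients ($\mathrm{CP}^*$) and by unary Lift-and-Project (L&P). They left open whether MP-NSR simulates even *treelike* $\mathrm{CP}^*$. In [HS2] they proved that the daglike systems MP-PCR, Res(LP) and Res(CP) are polynomially equivalent. For treelike proofs they obtained a quasipolynomial simulation of Res(CP) by Res(LP), and left open whether a polynomial one exists. Both questions are recorded in [HS2, Section 1.3].

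We show that neither polynomial simulation exists. We also show that MP-NSR does simulate treelike $\mathrm{CP}^*$ quasipolynomially. The worst-case cost of simulating a refutation of size $s$ lies between
$$s^{\Omega(\log s/\log\log s)}\qquad\text{and}\qquad s^{O(\log s)}.$$

Several known ideas enter the proofs. The passage from an unsolvable min-plus linear system to a certificate is a form of the duality in [AGG, GP], which we derive from the iteration analysed in [AGNS, Section 8]. The quadratic penalization in Section 4 is a discrete version of a standard argument for viscosity solutions [CIL]. Balanced search in treelike Cutting Planes proofs goes back to [IPU], and the halving strategy for Tseitin formulas is from [BFI]. Our hard formulas are instances of Markström's even colouring formulas [Ma].

The paper is organized as follows.

Section 2 recalls the proof systems and two facts about entropy.

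In Section 3 we show that a short MP-NSR refutation exists whenever certain local conditions on a function $f:\mathbb Z^n\to\mathbb R$ cannot hold throughout a small set.

In Section 4 we construct such a set from a winning strategy in a game in which the values of integer linear forms are queried. The answers are supplied by approximate subgradients of $f$.

In Section 5 we deduce the simulation of treelike $\mathrm{CP}^*$ (Theorem 5.1) and quasipolynomial static refutations of all Tseitin formulas (Theorem 5.2).

In Section 6 we associate a convex partition of the linear relaxation with every refutation in MP-NSR, treelike Res(LP) or daglike L&P.

Finally, in Section 7, we bound the size of such partitions from below by an entropy argument (Theorem 7.1) and deduce the separations.

## 2. Notation and preliminaries

Logarithms are to base 2, and $e_1,\dots,e_n$ are the unit vectors of $\mathbb Z^n$. Throughout, $\varphi$ is a CNF of size $|\varphi|$ in the variables $x_1,\dots,x_n$. The size of a refutation includes that of the formula.

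### 2.1. Proofs with linear inequalities

Write $1-x_i$ for the literal $\neg x_i$. The *initial inequalities* of $\varphi$ are $\ell_1+\dots+\ell_k\ge1$ for its clauses $\ell_1\vee\dots\vee\ell_k$, together with the *box inequalities* $\ell\ge0$ for all literals $\ell$. We put them in the form $a\cdot x\ge b$, with $a\in\mathbb Z^n$ and $b\in\mathbb Z$. They define a polytope $K(\varphi)\subset[0,1]^n$.

A *Cutting Planes* refutation derives $0\ge1$ from the initial inequalities by the rules
$$\frac{a\cdot x\ge b\qquad a'\cdot x\ge b'}{(\lambda a+\mu a')\cdot x\ge\lambda b+\mu b'},\qquad\qquad\frac{qa\cdot x\ge b}{a\cdot x\ge\lceil b/q\rceil},\tag{2.1}$$
where all numbers are integers, $\lambda,\mu\ge0$ and $q\ge1$. In $\mathrm{CP}^*$ all numbers, including the multipliers, are written in unary. A proof is *treelike* if each line is used at most once as a premise.

The system L&P [BCC, HK] has nonnegative linear combinations and, in place of rounding, the following rule. From $f\ge0$ and $g\ge0$ one derives $x_if+(1-x_i)g\ge0$, reduced modulo $x_i^2-x_i$, provided that the result is affine.

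The lines of Res(LP) [HK] are disjunctions of linear inequalities. Its axioms are the initial inequalities and the splits $(x_i\ge1)\vee(x_i\le0)$. Its main rule derives $(\lambda f+\mu g\ge0)\vee\Gamma$ from $(f\ge0)\vee\Gamma$ and $(g\ge0)\vee\Gamma$, for $\lambda,\mu\ge0$. The other rules (weakening, and removal of repeated or false constant inequalities) have one premise and are sound at every real point. Krajíček's system Res(CP) [Kr] also allows rounding and splits on arbitrary integer forms. In particular, treelike Res(CP) contains treelike Cutting Planes.

### 2.2. The system MP-NSR

Each variable $x_i$ has a dual variable $\bar x_i$, which represents $\neg x_i$. The axioms are
$$x_i\odot\bar x_i\le1,\qquad 1\le x_i\odot\bar x_i,\qquad 0\le x_i\oplus\bar x_i,\qquad x_i\oplus\bar x_i\le0,$$
the inequalities $1\le\ell_1\odot\dots\odot\ell_k$ for the clauses of $\varphi$, and the trivial inequalities $0\le0$ and $p\le\infty$. An *MP-NSR refutation* is a list of axioms $p_j\le q_j$ and terms $t_j$ such that
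$$\bigoplus_jt_j\odot p_j\ \le\ \bigoplus_jt_j\odot q_j\tag{2.2}$$
is contradictory. Our upper bounds hold with all numbers in unary, and our lower bounds hold for any encoding of the numbers. We write products of monomials by concatenation.

### 2.3. Entropy

We denote Shannon entropy by $H$, mutual information by $I$, and total variation distance by $d_{TV}$. By Pinsker's inequality, the law of a pair $(C,\xi)$ is within distance $\sqrt{I(C;\xi)/2}$ of the product of its marginals.

Let $\xi_1,\dots,\xi_m$ be independent. Let $T$ be a random set of indices, independent of $(C,\xi_1,\dots,\xi_m)$, which contains each index with probability at most $p$. Then
$$I(C;\xi_T\mid T)\le p\,H(C).\tag{2.3}$$
Indeed, for fixed $T$, the chain rule and independence give $I(C;\xi_T)\le\sum_{i\in T}I(C;\xi_i\mid\xi_1,\dots,\xi_{i-1})$. The same sum over all $i$ is at most $H(C)$.

## 3. From functions on the lattice to static refutations

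Let $\Sigma$ be a finite set of monomials. A *move at* $\nu\in\Sigma$ is the product of a nontrivial axiom by a term, such that the right side contains $\nu$ with coefficient $0$ and the left side is $\bigoplus_ic_i\odot\nu_i$ with all $\nu_i\in\Sigma$. Necessarily $c_i\in\{-1,0,1\}$. A function $F$ on $\Sigma$ *respects* this move if
$$F(\nu)\ge\min_i\,(c_i+F(\nu_i)).$$
If the left side has a single monomial $\nu_1$, we draw an arc $\nu\to\nu_1$.

**Lemma 3.1.** *Suppose that $\Sigma$ has $S\ge2$ elements, contains the constant monomial, and is strongly connected by these arcs. If no function $F:\Sigma\to\mathbb Z$ respects all moves, then $\varphi$ has an MP-NSR refutation consisting of constant multiples of $S$ moves. The constants have denominator $S^2+S$ and numerators $O(S^4)$.*

*Proof.* Let $\Phi(F)(\nu)$ be the maximum of $\min_i(c_i+F(\nu_i))$ over the moves at $\nu$, and put $\Psi(F):=\max(F,\Phi(F))$. The map $\Psi$ preserves order and commutes with the addition of constants. Set $F_0=0$ and $F_{k+1}=\Psi(F_k)$. This is the min-plus form of the power algorithm of [AGNS, Section 8], and we measure its progress in the same way.

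No $F_k$ respects all moves, so the sum of the coordinates increases by at least one at each step. Hence some coordinate of $F_{S^2}$ is at least $S$. An arc $\nu\to\nu'$ gives $F_{k+1}(\nu)\ge F_k(\nu')-1$. By strong connectivity, $F_L\ge1=F_0+1$ for $L:=S^2+S$.

Put $G:=\max_{0\le k<L}(F_k-k/L)$. Then
$$\Psi(G)\ge\max_{0\le k<L}(F_{k+1}-k/L)\ge G+1/L,$$
and therefore $\Phi(G)\ge G+1/L$. For each $\nu$, choose a move at $\nu$ such that $c_i+G(\nu_i)\ge G(\nu)+1/L$ for all $i$, and multiply it by the constant $-G(\nu)-1/L$. In the tropical sum of these inequalities, every monomial $\nu$ on the left lies in $\Sigma$ and has coefficient at least $-G(\nu)$. Every $\nu\in\Sigma$ occurs on the right with coefficient at most $-G(\nu)-1/L$. Thus the sum is contradictory. $\square$

**Definition 3.1.** A function $f:\mathbb Z^n\to\mathbb R$ is *consistent at* $m\in\mathbb Z^n$ if
$$f(m)\ge f(m-a)+b\quad\text{for every initial inequality }a\cdot x\ge b,\tag{3.1}$$
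$$f(m)\ge\min\big(f(m+e_i),\,f(m-e_i)+1\big)\quad\text{for every }i.\tag{3.2}$$
It is *Lipschitz* if $|f(m)-f(m')|\le\|m-m'\|_1$ for all $m,m'$.

For example, if $z\in\{0,1\}^n$ satisfies $\varphi$, then $f(m)=m\cdot z$ is Lipschitz and consistent everywhere.

**Proposition 3.1.** *Let $M\subset\mathbb Z^n$ be a set of points of $\ell_1$-norm at most $R$. If no Lipschitz function is consistent at every point of $M$, then $\varphi$ has an MP-NSR refutation of size polynomial in $|M|$, $R$ and $|\varphi|$.*

*Proof.* Let $M^+$ consist of all the points occurring in (3.1) and (3.2) for $m\in M$. Form $M'$ by adding to $M^+$ a shortest lattice path between every two of its points.

For a monomial $\nu=x^p\bar x^q$ put $m(\nu):=p-q$. Let $\nu_m$ be the monomial of least degree with $m(\nu_m)=m$. For an initial inequality $a\cdot x\ge b$, let $\pi_a$ be the product of its literals. Let $\Sigma_0$ consist of
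$$\nu_m,\qquad\nu_m\ell,\qquad\nu_{m-a},\qquad\nu_{m-a}\pi_a,$$
for all $m\in M'$, all literals $\ell$ and all initial inequalities.

To form $\Sigma$, add to each $\nu\in\Sigma_0$ a chain of divisors. First remove factors $x_i\bar x_i$ one at a time, until $\nu_{m(\nu)}$ is reached. Then remove literals one at a time, until the constant monomial is reached. For each step from $\mu\ell$ to $\mu$ of the second kind, add also $\mu\ell\bar\ell$. The axioms provide the arcs $\mu\leftrightarrow\mu\ell\bar\ell$ and $\mu\ell\bar\ell\to\mu\ell\to\mu$, so $\Sigma$ is strongly connected. Its cardinality and its degrees are polynomially bounded. By Lemma 3.1, it remains to show that no $F$ respects all moves.

Suppose that $F$ does. Put $g(x^p\bar x^q):=F(x^p\bar x^q)-\|q\|_1$, and put $f(m):=g(\nu_m)$ whenever $\nu_m\in\Sigma$. The first two axioms give $g(\nu)=f(m(\nu))$ for $\nu\in\Sigma_0$. For $m\in M'$, the remaining axioms give
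$$g(\nu_{m-a}\pi_a)\ge g(\nu_{m-a})+b,\qquad g(\nu_m)\ge\min\big(g(\nu_mx_i),\,g(\nu_m\bar x_i)+1\big).$$
These are (3.1) and (3.2).

For the box inequalities, (3.1) implies $f(m\pm e_i)\le f(m)+1$. Summing along the chosen paths shows that $f$ is Lipschitz on $M^+$. Hence $m\mapsto\min_{m'\in M^+}(f(m')+\|m-m'\|_1)$ is a Lipschitz function on $\mathbb Z^n$ which agrees with $f$ on $M^+$. It is consistent at every point of $M$, a contradiction. $\square$

## 4. Approximate subgradients and a game with linear forms

**Definition 4.1.** Let $d\ge1$ and $3\le r\le P$ be integers. In each round of the *game on* $\varphi$, a prover may erase part of her memory, and then asks a vector $a\in\mathbb Z^n$ with $\|a\|_1\le P$. An adversary answers with an integer $z$, his claimed value of $a\cdot x$, and the pair $(a,z)$ is stored. The prover wins as soon as her memory contains either

* **(W1)** a pair $(a,z)$ with $z<b$, where $a\cdot x\ge b$ is an initial inequality; or
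* **(W2)** pairs $(a_i,z_i)$ with $\sum\lambda_ia_i=0$ and $\sum\lambda_iz_i\ne0$, for some integers $\lambda_i$ with $\sum|\lambda_i|\le P$.

A *$(d,r,P)$-strategy* wins within $d$ rounds and never stores more than $r$ pairs. Its decisions may depend on the whole history.

In the next two lemmas $f$ is a Lipschitz function, $\kappa\ge4P^2$ is an integer, and the vectors $a_i\in\mathbb Z^n$ have $\ell_1$-norm at most $P$.

**Definition 4.2.** Let $h$ be a positive integer. A vector $\sigma\in\mathbb R^k$ is a *subgradient at $m$, at scale $h$*, for the list $a_1,\dots,a_k$ if
$$f\Big(m+\sum_iv_ia_i\Big)\ge f(m)+\sigma\cdot v-\frac{\|v\|_2^2}{\kappa h}\qquad\forall v\in h\mathbb Z^k.\tag{4.1}$$

Deleting a vector from the list, together with its coordinate in $\sigma$, preserves this property. For the empty list it holds at every point and scale.

**Lemma 4.1.** *Suppose that (4.1) holds.*

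*a) We have $|\sigma_i|\le2P$ for all $i$.*

*b) If $\sum\lambda_ia_i=0$ for integers $\lambda_i$ with $\sum|\lambda_i|\le P$, then $|\sum\lambda_i\sigma_i|\le P^2/\kappa$.*

*c) Suppose that $h=1$ and that $f$ is consistent at $m$. If $a_i\cdot x\ge b$ is an initial inequality, then $\sigma_i\ge b-1/\kappa$. If $\|a_i\|_1=1$, then $\operatorname{dist}(\sigma_i,\mathbb Z)\le1/\kappa$.*

*Proof.* For a), take $v_i=\pm h$, with the other coordinates zero, and use that $f$ is Lipschitz. For b), take $v=\pm h\lambda$.

For c), we have $f(m\pm a_i)\ge f(m)\pm\sigma_i-1/\kappa$. Together with (3.1), this gives the first assertion. For the second, changing the signs of $a_i$ and $\sigma_i$ if necessary, assume that $a_i=e_j$. The box inequalities give $-1/\kappa\le\sigma_i\le1+1/\kappa$, and (3.2) gives $\sigma_i\le1/\kappa$ or $\sigma_i\ge1-1/\kappa$. $\square$

A subgradient can be extended to one more vector, at the price of moving the point and reducing the scale.

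**Lemma 4.2.** *Let $k\le P$, and let $\sigma$ be a subgradient at $m$, at scale $h=\kappa h'$, for $a_1,\dots,a_k$. For every $a_{k+1}$ there is a subgradient $\sigma'$ at scale $h'$ for $a_1,\dots,a_{k+1}$, at a point*
$$m'=m+h'\sum_{i\le k+1}u_ia_i,\qquad u_i\in\mathbb Z,\quad|u_i|\le\kappa^2,$$
*such that $|\sigma'_i-\sigma_i|\le8P/\sqrt\kappa$ for $i\le k$.*

*Proof.* For $(v,w)\in h'\mathbb Z^k\times h'\mathbb Z$ put
$$\Theta(v,w):=f\Big(m+\sum_{i\le k}v_ia_i+wa_{k+1}\Big)-f(m)-\sigma\cdot v+\frac{2\|v\|_2^2}{\kappa h}+\frac{w^2}h.$$
Round each $v_i$ towards zero to a multiple of $h$. This changes the value of $f$ by at most $kPh$, changes $\sigma\cdot v$ by at most $2kPh$, and does not increase $\|v\|_2$. So (4.1) yields
$$\Theta(v,w)\ge\frac{\|v\|_2^2}{\kappa h}+\frac{w^2}h-P|w|-3P^2h.$$
Hence $\Theta$ attains its minimum at some $(v,w)$. Since $\Theta(v,w)\le\Theta(0,0)=0$, we obtain
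$$\|v\|_2\le2P\sqrt\kappa\,h,\qquad|w|\le3Ph.$$
Both bounds are at most $\kappa h=\kappa^2h'$. Set
$$m':=m+\sum_{i\le k}v_ia_i+wa_{k+1},\qquad\sigma':=\Big(\sigma-\frac{4v}{\kappa h},\,-\frac{2w}h\Big).$$
The bound on $|\sigma_i'-\sigma_i|$ follows. Expanding $\Theta((v,w)+y)\ge\Theta(v,w)$ for $y\in h'\mathbb Z^{k+1}$, and using $2/\kappa\le1$, we get
$$f\Big(m'+\sum_iy_ia_i\Big)\ge f(m')+\sigma'\cdot y-\frac{\|y\|_2^2}h.$$
This is (4.1) at scale $h'$. $\square$

**Theorem 4.1.** *If the prover has a $(d,r,P)$-strategy in the game on $\varphi$, then $\varphi$ has an MP-NSR refutation of size*
$$|\varphi|^{O(1)}\,(dP)^{O(r(d+\log P))}.$$

*Proof.* Put
$$D:=d+2\lceil\log P\rceil,\qquad\kappa:=(200DP^4)^2,\qquad\tau:=\frac1{20P^2}.$$
Let $f$ be any Lipschitz function. We start with the empty list, at the point $0$ and the scale $\kappa^D$, and apply Lemma 4.2 exactly $D$ times, so that the final scale is $1$. When a vector is appended, we call its coordinate in the new subgradient its *slope*. The vectors are chosen in three stages.

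1. Follow the strategy, erasing and appending vectors as the prover does. Answer each question by the integer nearest to the slope. If some slope is at distance greater than $1/(2P)$ from $\mathbb Z$, do not answer: keep only that vector and go to stage 2. If the prover wins before this happens, go to stage 3.

2. While the single vector $a$ on the list has $\|a\|_1\ge2$, write $a=a'+a''$ in a fixed way, with nonzero integer vectors of norm at most $\lceil\|a\|_1/2\rceil$. Append $a'$ and $a''$. Then keep only the one of these two whose slope is farther from $\mathbb Z$. There are at most $\lceil\log P\rceil$ such halvings.

3. Spend each remaining step by appending the zero vector and erasing it.

Each step involves at most $4P+2$ possibilities for the answer or decision, by Lemma 4.1 a), and at most $(2\kappa^2+1)^{r+1}$ possibilities for the displacement. Thus the final point lies in a set $M$, independent of $f$, with
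$$|M|\le\big((4P+2)(2\kappa^2+1)^{r+1}\big)^D,\qquad\|m\|_1\le D(r+1)P\kappa^{D+1}\quad(m\in M).$$
By Proposition 3.1, it suffices to prove that $f$ is not consistent at the final point. Suppose that it is.

While a vector stays on the list, its coordinate in the subgradient differs from its slope by at most $8PD/\sqrt\kappa=1/(25P^3)$. Lemma 4.1 therefore gives the following properties of the slopes $\zeta_i$.

* (i) If vectors present together on the list satisfy $\sum\lambda_ia_i=0$, with integers $\lambda_i$ and $\sum|\lambda_i|\le P$, then $|\sum\lambda_i\zeta_i|\le\tau$.
* (ii) If $a_i$ is on the final list and $a_i\cdot x\ge b$ is initial, then $\zeta_i\ge b-\tau$.
* (iii) If $a_i$ is on the final list and $\|a_i\|_1=1$, then $\operatorname{dist}(\zeta_i,\mathbb Z)\le\tau$.

Suppose first that the prover won in stage 1, so that every answer is within $1/(2P)$ of the corresponding slope. A win by (W1) gives $\zeta_i\le b-1+1/(2P)$, contrary to (ii). A win by (W2) gives, using (i), $1\le|\sum\lambda_iz_i|\le1/2+\tau$, which is also impossible.

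Hence stage 2 was entered, with a vector whose slope is at distance $\theta_0>1/(2P)$ from $\mathbb Z$. This vector is nonzero by (i). Let $\theta_j$ be the corresponding distance after $j$ halvings. By (i), $\theta_{j+1}\ge(\theta_j-\tau)/2$, and so $\theta_j\ge2^{-j}\theta_0-\tau$. The stage ends with a vector of norm one and with $2^j\le2P$. Then
$$\theta_j>\frac1{4P^2}-\tau>\tau,$$
contrary to (iii). $\square$

## 5. Applications to treelike Cutting Planes and to Tseitin formulas

**Theorem 5.1.** *If $\varphi$ has a treelike $\mathrm{CP}^*$ refutation of size $s$, then it has an MP-NSR refutation of size $s^{O(\log s)}$.*

*Proof.* By Theorem 4.1, it suffices to give a strategy with $d=O(\log s)$, $r=10$ and $P=s+10$. View the refutation as a tree in which the children of a line are its premises. To ask a line $a\cdot x\ge b$ is to ask the vector $a$. The line is *violated* if the answer is smaller than $b$, and *satisfied* otherwise. A line already in memory is not asked again.

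A violated leaf wins by (W1). A violated line whose premises are all satisfied wins by (W2). For the first rule in (2.1) this is immediate. For the second, $z<\lceil b/q\rceil$ implies $qz<b$, whereas the answer for $qa$ is at least $b$.

The prover first asks the last line. The answer must be $0$ by (W2), so this line is violated. She then maintains a violated node $\rho$ and at most one satisfied descendant of $\rho$, called the *hole*. The *region* is the subtree of $\rho$ with the subtree of the hole removed.

Suppose that the region has $T\ge10$ nodes. Descending from $\rho$, always towards the child with more nodes of the region, we find a node $w$ whose subtree contains between $T/4$ and $2T/3$ of them. The prover asks $w$.

* If $w$ is violated, it replaces $\rho$. The hole is kept if it lies below $w$.
* If $w$ is satisfied and there is no hole outside its subtree, $w$ becomes the hole.
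* Otherwise she asks the lowest common ancestor $p$ of $w$ and the hole, and both children of $p$. If $p$ is satisfied, it becomes the hole. If $p$ and one of its children are violated, that child replaces $\rho$, and the hole is whichever of $w$ and the old hole lies below it. In the remaining case she has won.

In every case the new region has at most $3T/4$ nodes. When fewer than ten remain, she asks all of them. A lowest violated node of the region then wins. $\square$

Let $G=(V,E)$ be a graph without loops or isolated vertices, and let $\chi:V\to\{0,1\}$ have odd sum. The *Tseitin formula* has a variable for each edge. For each vertex $v$, and each assignment to the edges at $v$ whose parity differs from $\chi(v)$, it has the clause excluding that assignment.

**Theorem 5.2.** *Every Tseitin formula of size $s$ has an MP-NSR refutation of size $s^{O(\log s)}$.*

*Proof.* Let $\delta(U)$ be the incidence vector of the edges leaving $U\subset V$. As in [BFI], the prover maintains a set $U$ for which the answer to $\delta(U)$ differs in parity from $\sum_{v\in U}\chi(v)$. She starts with $U=V$, since $\delta(V)=0$. She splits $U$ into halves $U_1,U_2$ and asks $\delta(U_1)$, $\delta(U_2)$ and the incidence vector $c$ of the edges between them. Since $\delta(U_1)+\delta(U_2)=\delta(U)+2c$, either she wins by (W2) or one half inherits the invariant.

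After $O(\log s)$ rounds, $U$ is a single vertex $v$. Number its edges $1,\dots,k$, and note that $k=O(\log s)$, because $v$ contributes $2^{k-1}$ clauses. For $i=1,\dots,k$ she asks $e_i$ and $-e_i$, which forces an answer $z_i\in\{0,1\}$ to $e_i$. She then asks the partial sums
$$\sum_{j\le i}e_j\qquad\text{and}\qquad\sum_{j\le i}(1-2z_j)e_j,$$
and erases everything except these two vectors and $\delta(\{v\})$. By (W2), their answers must be $\sum_{j\le i}z_j$ and $-\sum_{j\le i}z_j$.

For $i=k$, the first sum is $\delta(\{v\})$, so $(z_1,\dots,z_k)$ has the wrong parity. The clause excluding it is $\sum_j(1-2z_j)x_j\ge1-\sum_jz_j$, and she wins by (W1). Thus $d=O(\log s)$, $r=O(1)$ and $P=O(s)$, and Theorem 4.1 applies. $\square$

**Remark 5.1.** *a)* Unary L&P polynomially simulates MP-NSR on CNFs [HS1], so both theorems also hold for unary L&P. Quasipolynomial refutations of Tseitin formulas in the stronger system Cutting Planes are due to Dadush and Tiwari [DT].

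*b)* A combination of many lines with unary integer multipliers splits into steps of the form (2.1), so Theorem 5.1 covers it. The theorem makes no claim about steps with exponentially large multipliers.

## 6. The convex partition defined by a refutation

**Definition 6.1.** A *fractional partition* for $\varphi$ is a partition of $K(\varphi)$ into finitely many convex sets, called *cells*, each contained in an open strip $\{x\mid0<x_i<1\}$. The index $i$ may depend on the cell.

**Proposition 6.1.** *If $\varphi$ has a refutation of size $S$ in MP-NSR, in treelike Res(LP), or in daglike L&P, then it has a fractional partition with $O(S)$ cells.*

*Proof.* Consider first an MP-NSR refutation, and write (2.2) as $p\le q$. We evaluate terms at $z\in K(\varphi)$ with $\bar x_i=1-z_i$. Order the terms of all the polynomials $t_j\odot q_j$, and assign $z$ to the first term of minimal value. Each cell is defined by strict and weak linear inequalities, so it is convex. If $z$ is assigned to a term of $t_j\odot q_j$, then
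$$(t_j\odot q_j)(z)=q(z)<p(z)\le(t_j\odot p_j)(z).$$
So the $j$th axiom fails throughout the cell. The only axioms that can fail on $K(\varphi)$ are those of the form $x_i\oplus\bar x_i\le0$, and such an axiom fails exactly when $0<z_i<1$.

In a treelike Res(LP) refutation, start from the last line and repeatedly move to the first premise that is false at $z$. At the main rule, $\Gamma$ is false at $z$, so the choice depends only on whether $f(z)<0$. Hence the points reaching a given leaf form a convex set. That leaf is false at these points, so it is a split $(x_i\ge1)\vee(x_i\le0)$.

In an L&P refutation, assign $z$ to the first line that it violates. The cells are again convex. This line cannot be initial or a linear combination of earlier lines. It is therefore obtained by the lift-and-project rule, for some variable $x_i$, from lines $f\ge0$ and $g\ge0$ that hold at $z$. If $z_i\in\{0,1\}$, its left side equals $f(z)$ or $g(z)$ at $z$. Hence $0<z_i<1$. $\square$

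## 7. The lower bound for even colouring formulas

### 7.1. The formulas

Let $N\ge3$ be odd, and consider the toroidal grid with vertices $(i,j)$, $1\le i,j\le N$, where indices are taken modulo $N$. The edge from $(i,j)$ to $(i,j+1)$ carries a variable $h_{ij}$, and these edges form *row* $i$. The edge from $(i,j)$ to $(i+1,j)$ carries a variable $v_{ij}$, and these edges form *column* $j$. Each vertex also carries a variable $y_{ij}$. The formula $\mathrm{EC}_N$ expresses the equations
$$h_{i,j-1}+h_{ij}+v_{i-1,j}+v_{ij}+2y_{ij}=3,\tag{7.1}$$
by one clause for each assignment to these five variables that violates (7.1). It is the even colouring formula [Ma] of the grid with a loop at every vertex.

**Proposition 7.1.** *The 5-CNF $\mathrm{EC}_N$ has a treelike $\mathrm{CP}^*$ refutation of size $N^{O(1)}$.*

*Proof.* By Chvátal's theorem [Ch], every integer inequality valid for the integer points of a rational polytope has a Cutting Planes derivation. Hence both inequalities in (7.1) have treelike derivations with a constant number of steps and bounded coefficients. Let $X$ be the sum of all variables. Adding over the vertices gives $2X\ge3N^2$ and $-2X\ge-3N^2$. Since $3N^2$ is odd, dividing both by two and adding gives $0\ge1$. $\square$

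**Theorem 7.1.** *Every fractional partition for $\mathrm{EC}_N$ has $N^{\Omega(\log N/\log\log N)}$ cells.*

The proof rests on the fact that two pairs of points, each pair lying in one cell, can have the same midpoint only if the two cells coincide. The next lemma turns this into an entropy inequality.

### 7.2. An entropy inequality

**Lemma 7.1.** *Let $U$ and $W$ be independent random variables with finite ranges, with $W$ uniform on a set $\mathcal W$. Let $u\mapsto\bar u$ be an involution of the range of $U$, and let $C=c(U,W)$ take at most $S$ values. Suppose that, for all $w,w'\in\mathcal W$, the set*
$$\{c(u,w)\mid u\text{ such that }c(u,w)=c(\bar u,w')\}\tag{7.2}$$
*has at most one element. Then, with $\varepsilon:=d_{TV}\big((C,U),(C,\bar U)\big)$,*
$$H(C\mid W)\le H(C\mid U)+1+\varepsilon\log S.$$

*Proof.* We may assume that $\varepsilon<1$. Let $p(\gamma,u)$ be the law of $(C,U)$, and put $q(\gamma,u):=\min(p(\gamma,u),p(\gamma,\bar u))$. The total mass of $q$ is $1-\varepsilon$. Let $E$ be an event which, given $(U,W)$, has probability $q(C,U)/p(C,U)$. On $E$, when $(C,U)=(\gamma,u)$, draw $W'$ independently from the law of $W$ conditioned on $(C,U)=(\gamma,\bar u)$.

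On $E$ we have $c(U,W)=c(\bar U,W')$. By the hypothesis, $C$ is then a function of $(W,W')$. Consequently
$$H(C\mid W,E)=I(C;W'\mid W,E)\le\log|\mathcal W|-H(W'\mid C,U,W,E).$$
Put $\Delta(\gamma,u):=\log|\mathcal W|-H(W\mid C=\gamma,U=u)\ge0$. Omitting terms of weight zero, we obtain
$$(1-\varepsilon)H(C\mid W,E)\le\sum_{\gamma,u}q(\gamma,u)\Delta(\gamma,\bar u)\le\sum_{\gamma,u}p(\gamma,\bar u)\Delta(\gamma,\bar u)=I(W;C,U).$$
Since $U$ and $W$ are independent and determine $C$, the right side equals $H(C\mid U)$. Finally,
$$H(C\mid W)\le1+(1-\varepsilon)H(C\mid W,E)+\varepsilon\log S.\qquad\square$$

### 7.3. Proof of Theorem 7.1

Fix a fractional partition with $S$ cells. We define a random point of $K(\mathrm{EC}_N)$.

Choose a row $J$ uniformly. Choose a matrix $t\in\mathbb F_2^{N\times N}$ uniformly among those in which every column and the row $J$ have sum $0$, and every other row has sum $1$. As $N$ is odd, there are $2^{(N-1)^2}$ such matrices for each $J$. Choose independent uniform bits $\alpha_i$ for the rows and $\beta_j$ for the columns. Set
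$$v_{ij}:=(\beta_j+t_{1j}+\dots+t_{ij})\bmod2,$$
$$h_{ij}:=(\alpha_i+j+t_{i1}+\dots+t_{ij})\bmod2\quad(i\ne J),\qquad h_{Jj}:=\tfrac12,$$
and define $y_{ij}$ by (7.1). The bit $\alpha_J$ is not used.

The prescribed row and column sums ensure that, for all indices taken cyclically,
$$v_{i-1,j}+v_{ij}\equiv t_{ij},\qquad h_{i,j-1}+h_{ij}\equiv1+t_{ij}\quad(i\ne J)\pmod2.$$
At a vertex outside row $J$ the four edge values thus sum to $1$ or $3$, and the five variables form a Boolean solution of (7.1). At a vertex of row $J$, exactly two Boolean choices of the horizontal values make the sum odd, and they are complementary. The five variables there form the midpoint of two Boolean solutions. Hence the point lies in $K(\mathrm{EC}_N)$.

Let $C$ be the cell containing this point. Only the variables $h_{Jj}$ and $y_{Jj}$ can be fractional. By Definition 6.1, *$J$ is therefore a function of $C$*. In particular, $S\ge N$.

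For $1\le m\le N$, let $A$ be a uniformly chosen set of $m$ rows containing $J$, and let $B$ be an independent uniformly chosen set of $m$ columns. Let $X_m$ consist of $J$, $t$, $A$, $B$, the bits $\alpha_i$ for $i\notin A$, and the bits $\beta_j$ for $j\notin B$. Put
$$H_m:=H(C\mid X_m),\qquad\text{so that}\quad0\le H_m\le\log S.$$

**Lemma 7.2.** *If $1\le k\le m/(2\log^3S)$, then $H_m\ge H_k+\log k-2$.*

*Proof.* Choose uniformly a set $A'\subset A$ of $k$ rows containing $J$, and a set $B'\subset B$ of $k$ columns. These sets have the law used in the definition of $X_k$. We introduce the following notation.

* $\xi$ is the family of bits of the rows in $A'$ and of the columns in $B'$.
* $W$ is the family of bits of the rows in $A\setminus A'$ and of the columns in $B\setminus B'$.
* $U:=(J,\ t|_{A'\times B'},\ \xi)$.
* $Y$ consists of $A,B,A',B'$, the entries of $t$ outside $A'\times B'$, and the bits of the rows outside $A$ and of the columns outside $B$.

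Given $Y$, the variables $U$ and $W$ are independent, $W$ is uniform, and $(U,W)$ determines the point. Let $\bar U$ be obtained from $U$ by complementing all the bits of $\xi$.

We first check the hypothesis of Lemma 7.1 for each fixed value of $Y$. Consider the midpoint of the points defined by $(u,w)$ and $(\bar u,w')$. On the rows in $A'$ and the columns in $B'$, all its edge coordinates equal $1/2$. On any other row or column, the edge values depend only on its own bit and its own entries of $t$, which are specified by $Y$, $w$ and $w'$. The coordinates $y_{ij}$ are determined by (7.1). So the midpoint does not depend on $u$. By convexity, every cell in the set (7.2) contains this midpoint, and there is at most one such cell.

Applying Lemma 7.1 and averaging over $Y$, we obtain
$$H(C\mid W,Y)\le H(C\mid U,Y)+1+\bar\varepsilon\log S,\tag{7.3}$$
where $\bar\varepsilon$ is the mean of $\varepsilon$. We estimate the terms in turn.

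Since $(U,Y)$ determines $X_m$,
$$H(C\mid U,Y)\le H_m.\tag{7.4}$$

Next, $J$ is uniform on $A'$ given $(W,Y)$. Indeed, all admissible values of $(J,t,A,B,A',B')$ are equally likely. For distinct $i,i'\in A'$ and any $j\in B'$, complementing $t_{ij}$ and $t_{i'j}$ gives a bijection between the outcomes with $J=i$ and those with $J=i'$, and it preserves $(W,Y)$. Since $C$ determines $J$,
$$H(C\mid W,Y)=\log k+H(C\mid J,W,Y)\ge\log k+H(C\mid J,t,W,Y)=\log k+H_k.\tag{7.5}$$
For the last equality, note that $(J,t,W,Y)$ carries the same information as $(X_k,A,B)$. Given $X_k$, the cell depends only on $\xi$, which is independent of $(A,B)$.

Finally, given $(J,t,Y)$, the family $\xi$ is uniform. The product of the marginal laws of $C$ and $\xi$ is therefore invariant under complementing $\xi$. By the triangle inequality, Pinsker's inequality and concavity of the square root,
$$\bar\varepsilon\le\sqrt{2\,I(C;\xi\mid J,t,Y)}.$$
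Now $(J,t,Y)$ carries the same information as $(X_m,A',B')$. Given $X_m$, the remaining bits are independent, and $(A',B')$ is independent of them and of $C$. Each of these bits, other than the unused $\alpha_J$, belongs to $\xi$ with probability at most $k/m$. By (2.3), the mutual information above is at most $(k/m)\log S$. Therefore
$$\bar\varepsilon\log S\le\sqrt{2(k/m)\log^3S}\le1.$$
Substituting this bound, (7.4) and (7.5) into (7.3) proves the lemma. $\square$

To finish the proof of Theorem 7.1, we may assume that $N$ is large and that $\log S\le\log^2N$. Put $L:=\lceil2\log^6N\rceil$ and $m_i:=L^i\lceil\sqrt N\rceil$. The largest $q$ with $m_q\le N$ satisfies $q=\Omega(\log N/\log\log N)$. Lemma 7.2 applies to every pair $(k,m)=(m_i,m_{i+1})$ with $0\le i<q$. Hence
$$\log S\ge H_{m_q}\ge q\Big(\tfrac12\log N-2\Big)=\Omega\Big(\frac{\log^2N}{\log\log N}\Big).\qquad\square$$

### 7.4. The separations

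Combining Propositions 6.1 and 7.1 with Theorem 7.1, we obtain the following.

**Corollary 7.1.** *The 5-CNFs $\mathrm{EC}_N$ have treelike $\mathrm{CP}^*$ refutations of size $s=N^{\Theta(1)}$, and require size $s^{\Omega(\log s/\log\log s)}$ in each of MP-NSR, treelike Res(LP) and daglike L&P. Consequently:*

*a) None of these three systems polynomially simulates treelike $\mathrm{CP}^*$ on CNFs.*

*b) Treelike Res(LP), even with binary coefficients, does not polynomially simulate treelike Res(CP), even with unary coefficients.*

**Remark 7.1.** *a)* The simulation of MP-NSR by $\mathrm{CP}^*$ in [HS1] is therefore strict. By Theorem 5.1, the exponent of our lower bound for MP-NSR is optimal up to a factor $O(\log\log s)$.

*b)* The separation in Corollary 7.1 b) cannot be more than quasipolynomial, in view of [HS2, Proposition 3.6].

*c)* The strategy of Theorem 5.1 uses the tree structure in order to finish within $O(\log s)$ rounds. We do not know whether MP-NSR quasipolynomially simulates daglike $\mathrm{CP}^*$.

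## References

[AGG] M. Akian, S. Gaubert, A. Guterman, Tropical polyhedra are equivalent to mean payoff games, *Internat. J. Algebra Comput.* 22 (2012).

[AGNS] M. Akian, S. Gaubert, V. Niţică, I. Singer, Best approximation in max-plus semimodules, arXiv:1012.5492.

[AGH] Y. Alekseev, D. Grigoriev, E. A. Hirsch, Tropical proof systems: between R(CP) and resolution, *STACS 2025*; full version ECCC TR24-072.

[BCC] E. Balas, S. Ceria, G. Cornuéjols, A lift-and-project cutting plane algorithm for mixed 0–1 programs, *Math. Programming* 58 (1993).

[BFI] P. Beame, N. Fleming, R. Impagliazzo, A. Kolokolova, D. Pankratov, T. Pitassi, R. Robere, Stabbing planes, *ITCS 2018*.

[Ch] V. Chvátal, Edmonds polytopes and a hierarchy of combinatorial problems, *Discrete Math.* 4 (1973).

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

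[DT] D. Dadush, S. Tiwari, On the complexity of branching proofs, *CCC 2020*.

[GP] D. Grigoriev, V. V. Podolskii, Tropical effective primary and dual Nullstellensätze, *Discrete Comput. Geom.* 59 (2018).

[HK] E. A. Hirsch, A. Kojevnikov, Several notes on the power of Gomory–Chvátal cuts, *Ann. Pure Appl. Logic* 141 (2006).

[HS1] E. A. Hirsch, D. Sluch, Further simulations between tropical and linear programming, arXiv:2611.24548.

[HS2] E. A. Hirsch, D. Sluch, Eliminating rounding and tropical resolution: Min-plus PCR, Res(LP), and Res(CP) are polynomially equivalent, arXiv:2612.38111.

[IPU] R. Impagliazzo, T. Pitassi, A. Urquhart, Upper and lower bounds for tree-like cutting planes proofs, *LICS 1994*.

[Kr] J. Krajíček, Discretely ordered modules as a first-order extension of the cutting planes proof system, *J. Symbolic Logic* 63 (1998).

[Ma] K. Markström, Locality and hard SAT-instances, *J. Satisf. Boolean Model. Comput.* 2 (2006).
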